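# Sharp spectral comparison of compound cocycles generated by delay equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the growth of $m$-dimensional volumes in nonautonomous delay equations with that in stationary ones, for all $m$ at once and without monotonicity assumptions. For a general system with a bounded time-dependent feedback, all compound cocycles are majorized by one stationary system whose feedback has memory and almost the same gain. For the systems $\dot x=A_0(t)x+A_\tau(t)x(t-\tau)$ in $\mathbb R^n$ with $\langle A_0x,x\rangle\le a|x|^2$ and $\|A_\tau\|\le b$, we find the extremal equation: $nk$-volumes grow fastest for $\dot x=ax+(-1)^{k-1}bx(t-\tau)$. Applications include sharp dimension estimates, an optimal global stability criterion for scalar equations, and an exact formula for the Lyapunov dimension of the Nicholson attractor at large delays.

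**Keywords:** delay equations, compound cocycles, Lyapunov dimension, frequency inequalities, global stability.

## 1. Introduction

### 1.1. Brief introduction

Let $\Xi$ be the cocycle obtained by linearizing a delay equation over its attractor, and let $\Xi_m$ be the induced cocycle on the $m$th exterior power of the phase space. Its largest uniform Lyapunov exponent $\lambda_1(\Xi_m)$ measures the fastest growth of $m$-volumes. If this number is negative, the attractor has dimension less than $m$. For $m=2$ this forces global stability.

The trajectories on the attractor are unknown, so in practice one has only bounds for the coefficients of the linearized equation. The problem of effective dimension estimates is therefore an extremal problem. How large can $\lambda_1(\Xi_m)$ be under given bounds, and which equation is the worst?

We show that the worst equation is stationary. For general systems this holds if the stationary feedback is allowed to have memory. For the basic class of systems with one delay, and for $m$ divisible by the number of equations, no memory is needed and the extremal equation is explicit.

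### 1.2. Historical perspective: dimension estimates and comparison principles

The volume contraction method is presented in [12, 25], and its use for global stability goes back to Smith [24]. Exact values of the Lyapunov dimension are known for a few models, such as the Lorenz system [20] and the complex Ginzburg–Landau equation [14]. Eden's conjecture [15] predicts that this dimension is attained at an equilibrium or a periodic orbit.

For delay equations, finiteness of the dimension was proved by Mallet-Paret [21]. Farmer [16] observed numerically that in the Mackey–Glass model the dimension grows linearly with the delay, while the entropy stays roughly constant. Effective upper bounds of the correct order were obtained by Anikushin [4] using weighted metrics.

Two comparison methods are closest to our work. Mallet-Paret and Nussbaum [22] showed that, for a scalar equation whose delayed coefficient has the constant sign $(-1)^{m-1}$, the cocycle $\Xi_m$ preserves a cone. They deduced a comparison principle for Floquet multipliers, which was applied to dimension estimates in [3]. No analogous cone is known for general systems.

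The second method, which is our starting point, is due to Anikushin [5]. It applies the frequency theorem directly to $\Xi_m$ and covers general systems. Its transfer operators are infinite-dimensional and come from boundary value problems on an $m$-dimensional cube. The resulting sufficient conditions have been checked numerically for $m=2$, see [7, 8]. As noted in [8], most explicit estimates known in infinite dimensions are sharp only asymptotically.

### 1.3. Contribution of the present work

Our first result, Theorem 3.1, concerns the whole class of equations studied in [5]. For a given $\rho$, it produces one stationary feedback, with almost the same gain as the nonautonomous ones, such that
$$\lambda_1(\Xi_m)\le m\rho+\sum_j(\operatorname{Re}p_j-\rho)\qquad\text{for all }m.$$
Here $p_j$ are characteristic roots of the stationary system lying to the right of $\rho$. The sum is the value of a finite-dimensional minimization problem, and no compound operators have to be computed.

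Our main result is Theorem 5.1. Consider the systems
$$\dot x(t)=A_0(t)x(t)+A_\tau(t)x(t-\tau),\qquad \langle A_0(t)x,x\rangle\le a|x|^2,\quad \|A_\tau(t)\|\le b$$
in $\mathbb R^n$. Let $s_k$ be the sum of the real parts of the $k$ leading roots of $p=a+(-1)^{k-1}be^{-p\tau}$. We prove that
$$\max\lambda_1(\Xi_{nk})=ns_k\qquad\text{for all }n,\ k,\ a,\ b,\ \tau,\tag{1.1}$$
where the maximum is taken over this class.

The proof rests on a frequency condition of a new kind (Theorem 4.1), in which the stable and unstable parts of the transfer function satisfy separate inequalities. We verify it by reducing both inequalities to a comparison of angles along the branch boundaries of the Lambert function [13]. A maximum principle then handles the coefficient $A_0(t)$. For $n=1$ one can also approach (1.1) by passing to absolute values in the positivity formulas of [22], but that route is specific to scalar equations.

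For scalar equations, (1.1) solves the extremal problem for every $m$. For systems it does so when $n$ divides $m$, and the case $m\le n$ is elementary. For the remaining $m$ we determine the maximum only up to an explicit error (Remark 5.1). We do not treat the dichotomies of $\Xi_m$ considered in [5], and the criteria given there can exploit finer structure of the feedback.

### 1.4. Structure of the present work

Section 2 estimates volumes by quadratic functionals defined along trajectories. Section 3 contains the general comparison theorem, and Section 4 the split frequency inequalities. Section 5 proves (1.1), and Section 6 gives applications. A geometric lemma is proved in Appendix A.

### 1.5. Some general notations

Real spaces are complexified, which does not change singular values. For a square matrix $K$ we put $\operatorname{Re}K=(K+K^*)/2$. The positive part of a Hermitian matrix $R$ is $R_+$. Roots are counted with multiplicity, and the *leading* ones are those with the largest real parts. Once $\rho\in\mathbb R$ is fixed, we write
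$$\|w\|_t^2=\int_0^te^{-2\rho s}|w(s)|^2\,ds .$$

## 2. Volumes and quadratic functionals along trajectories

As in [5], we consider the control system
$$\dot x(t)=\widetilde Ax_t+\widetilde Bw(t),\qquad z(t)=Cx_t,\tag{2.1}$$
closed by the feedback
$$w(t)=F(t)z(t).\tag{2.2}$$
Here $x_t(\theta)=x(t+\theta)$ for $\theta\in[-\tau,0]$. The operators $\widetilde A$ and $C$ are bounded on $C([-\tau,0];\mathbb R^n)$ and take values in Euclidean spaces, and $\widetilde B$ is a real matrix. The matrix function $F$ is continuous and may be complex.

The state is $\xi(t)=(x(t),x_t)\in\mathbb H=\mathbb C^n\times L_2(-\tau,0;\mathbb C^n)$. For such data, $\widetilde Ax_t$ and $Cx_t$ are defined for almost all $t$ as convolutions with measures. See [3, 10] for well-posedness.

Let $\Xi^t\colon\xi(0)\mapsto\xi(t)$, and let $\Xi^t_m$ be its $m$th exterior power. Thus $\|\Xi_m^t\|$ is the largest factor by which $\Xi^t$ multiplies $m$-volumes. For a cocycle over a semiflow $(\mathcal P,\pi)$ we have $F(t)=F'(\pi^t\wp)$ and
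$$\lambda_1(\Xi_m)=\lim_{t\to\infty}\frac1t\ln\sup_{\wp\in\mathcal P}\|\Xi^t_m(\wp)\|.$$
All our estimates are uniform over the admissible functions $F$, so we suppress $\wp$.

For $w=0$, equation (2.1) defines an eventually compact semigroup $G$ with generator $A$. Put $\widetilde A(p)v=\widetilde A(e^{p\,\cdot}v)$, and define $C(p)$ likewise. The eigenvalues of $A$, with their algebraic multiplicities, are the zeros of $\det(pI-\widetilde A(p))$, see [17]. The transfer function is
$$W(p)=C(p)(pI-\widetilde A(p))^{-1}\widetilde B .$$

Fix $\rho$ such that the line $\operatorname{Re}p=\rho$ contains no eigenvalues. Let $\Pi_u$ be the spectral projector for the eigenvalues to the right of this line, and let $\Pi_s=I-\Pi_u$. The range $\mathbb H_u$ of $\Pi_u$ is finite-dimensional and consists of smooth functions. Let $A_u$ and $C_u$ be the restrictions of $A$ and $C$ to $\mathbb H_u$. Put $Bw=(\widetilde Bw,0)$, $B_u=\Pi_uB$, and
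$$W_u(p)=C_u(pI-A_u)^{-1}B_u,\qquad W_s=W-W_u .$$

**Lemma 2.1.** *For $\operatorname{Re}p\ge\rho$, the function $W_s$ is the Laplace transform of a kernel $\kappa_s$ with $e^{-\rho t}\kappa_s\in L_1(0,\infty)$. There is a constant $c$ such that, for every solution of (2.1) and all $t\ge0$, the function $\xi_u=\Pi_u\xi$ satisfies $\dot\xi_u=A_u\xi_u+B_uw$ and*
$$z=C_u\xi_u+\kappa_s*w+z^0,\qquad\text{where }\ \|z^0\|_t\le c|\xi(0)|,\tag{2.3}$$
$$e^{-\rho t}|\xi(t)-\xi_u(t)|\le c\,(|\xi(0)|+\|w\|_t).\tag{2.4}$$

*Proof.* We have $\|G(t)\Pi_s\|\le ce^{(\rho-\delta)t}$ for some $\delta>0$. The equation for $\xi_u$ and the bound (2.4) follow by projecting the formula
$$\xi(t)=G(t)\xi(0)+\int_0^tG(t-s)Bw(s)\,ds .$$

Let $z_\eta$ be the output of the free solution $G(t)\eta$. Young's inequality for convolution with a measure gives
$$\int_t^{t+\tau}|z_\eta|^2\,ds\le c\,(|G(t)\eta|^2+|G(t+\tau)\eta|^2).$$
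Hence the norms of $e^{-\rho t}z_{\Pi_s\eta}$ in $L_1(0,\infty)$ and $L_2(0,\infty)$ are at most $c|\eta|$.

By superposition, $z=z_{\xi(0)}+\kappa*w$, where $\kappa(t)v=z_{Bv}(t)$ has Laplace transform $W$. Also $z_\eta=C_ue^{A_ut}\Pi_u\eta+z_{\Pi_s\eta}$. It remains to put $\kappa_s(t)v=z_{\Pi_sBv}(t)$ and $z^0=z_{\Pi_s\xi(0)}$. ∎

The next lemma is a form of the Liouville trace formula in which the metric may depend on the whole past of a solution.

**Lemma 2.2.** *Suppose that to each solution of (2.1), (2.2) we assign two locally absolutely continuous functions. The first, $v(t)$, takes values in a finite-dimensional Hilbert space and is linear in $\xi(0)$. The second, $D(t)$, is a Hermitian form in $\xi(0)$. Suppose that, for some constant $c$ and some operator $Q\ge0$,*

**(V1)** $\ |v(0)|^2+D(0)\le c|\xi(0)|^2$ *and* $|\xi_u(t)|\le c|v(t)|$;

**(V2)** $\ |\xi(0)|^2+\|w\|_t^2\le cD(t)$;

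**(V3)** $\ \frac{d}{dt}\big(e^{-2\rho t}|v|^2+D\big)\le e^{-2\rho t}\langle Qv,v\rangle$ *almost everywhere.*

*Then there is a constant $M$, depending only on $c$, $\rho$ and the system (2.1), such that*
$$\|\Xi^t_m\|\le M^m\exp\big[t\,(m\rho+\tfrac12\operatorname{tr}Q)\big]\qquad\text{for all }m\ge1,\ t\ge0 .$$

*Proof.* Regard $E_t=e^{-2\rho t}|v(t)|^2+D(t)$ as a form in $\xi(0)$. By (V1), (V2) and (2.4), it is positive definite, and
$$E_0\le M|\xi(0)|^2,\qquad e^{-2\rho t}|\xi(t)|^2\le ME_t .\tag{2.5}$$
Fix $m$ independent initial vectors, and let $\mathcal G(t)$ be their Gram matrix with respect to $E_t$. Equip their span with the inner product $E_t$. On this span the map $L_t\colon\xi(0)\mapsto e^{-\rho t}v(t)$ is a contraction. Computing in an orthonormal basis $e_1,\dots,e_m$, we get for almost all $t$
$$\frac d{dt}\ln\det\mathcal G(t)=\sum_i\dot E_t(e_i)\le\sum_i\langle QL_te_i,L_te_i\rangle=\operatorname{tr}(QL_tL_t^*)\le\operatorname{tr}Q .$$
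Integrate this inequality and use (2.5) to compare $\det\mathcal G$ with the Gram determinants in $\mathbb H$. ∎

## 3. Comparison with a stationary feedback

For complex matrices $A,B,C$ of compatible sizes, put
$$R(A,B,C)=A+A^*+BB^*+C^*C,$$
$$\mu(A,B,C)=\tfrac12\inf_{\det T\ne0}\operatorname{tr}R(TAT^{-1},TB,CT^{-1})_+ .\tag{3.1}$$
The classical bounded real lemma describes when $R$ can be made nonpositive by a change of basis. We show that the unavoidable positive part is realized by characteristic roots.

Minimization over realizations appears in [19], and minimization of entropy bounds over metrics in [9]. The last step below is the standard "lurking isometry" argument of interpolation theory [1].

**Lemma 3.1.** *There is a rational matrix function $\Phi$, holomorphic and with $\|\Phi(p)\|\le1$ for $\operatorname{Re}p>0$, such that $\det(pI-A-B\Phi(p)C)$ has zeros $p_1,\dots,p_l$ in this half-plane with $\sum_j\operatorname{Re}p_j=\mu(A,B,C)$.*

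*Proof.* *Step 1: a minimizer.* Consider a minimizing sequence of similar triples. Since $\operatorname{tr}R\le\operatorname{tr}R_+$ and $\operatorname{tr}A$ is fixed, the matrices $B$ and $C$ stay bounded. The matrices $A+A^*\le R_+$ are bounded above and have fixed trace, so they are bounded. In Schur triangular form, the diagonal of $A$ consists of its fixed eigenvalues, and the entries above it are those of $A+A^*$. So $A$ stays bounded as well.

A limit triple has the same characteristic polynomial and the same transfer function as the original one. Hence it gives the same determinant $\det(pI-A-B\Phi C)$ for every $\Phi$. Every triple similar to it is also a limit of triples similar to the original one. We may therefore assume that the infimum $\mu$ in (3.1) is attained at $T=I$.

*Step 2: the stationarity condition.* We have $\operatorname{tr}R_+=\max_{0\le X\le I}\operatorname{tr}XR$. Let $\mathcal X$ be the compact convex set of maximizers. Each $X\in\mathcal X$ is the identity on the positive spectral subspace of $R$ and zero on the negative one. Thus $XR=XRX=R_+$.

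Take $T=e^{sH}$ with an arbitrary matrix $H$. The right derivative of $\operatorname{tr}R_+$ at $s=0$ is nonnegative, and it equals
$$\max_{X\in\mathcal X}2\operatorname{Re}\operatorname{tr}\big[H(AX-XA+BB^*X-XC^*C)\big].$$
By the separation theorem, some $X\in\mathcal X$ satisfies
$$(A+BB^*)X=X(A+C^*C).\tag{3.2}$$

Let $\mathbb V$ be the range of $X$. Let $J$ be the restriction of $X^{1/2}$ to $\mathbb V$, viewed as an injective map into the whole space, so that $JJ^*=X$. By (3.2), there is an operator $S$ in $\mathbb V$ with $(A+BB^*)J=JS$, and
$$J(S+S^*)J^*=(A+BB^*)X+X(A^*+BB^*)=XR=J(J^*RJ)J^* .$$
Hence $S+S^*=J^*RJ\ge0$. So the eigenvalues of $S$ lie in $\operatorname{Re}p\ge0$, and their real parts sum to $\frac12\operatorname{tr}XR=\mu$.

Put $Z=CJ$, $U=B^*J$ and $Y=(I-J^*J)^{1/2}$. Then
$$S^*Y^2+Y^2S=J^*(R-A-A^*-2BB^*)J=Z^*Z-U^*U .\tag{3.3}$$

*Step 3: the feedback.* Identity (3.3) says that, for all $v\in\mathbb V$,
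$$|Y(I+S)v|^2+2|Uv|^2=|Y(I-S)v|^2+2|Zv|^2 .$$
So there is a contractive block matrix $(K_{ij})$ such that
$$Y(I+S)=K_{11}Y(I-S)+\sqrt2K_{12}Z,\qquad \sqrt2\,U=K_{21}Y(I-S)+\sqrt2K_{22}Z .\tag{3.4}$$
For $\operatorname{Re}p>0$ put $\zeta=(1-p)/(1+p)$ and
$$\Phi(p)=K_{22}+\zeta K_{21}(I-\zeta K_{11})^{-1}K_{12}.$$
If $g=(I-\zeta K_{11})^{-1}K_{12}z$, then the block matrix takes $(\zeta g,z)$ to $(g,\Phi(p)z)$. Since $|\zeta|<1$, this gives $\|\Phi(p)\|\le1$.

Write $\equiv$ for equality modulo terms $N(p)(pI-S)$ with $N$ holomorphic in $\operatorname{Re}p>0$. Modulo such terms we may replace $S$ by $pI$ in (3.4). The first equation gives $(1+p)Y\equiv\sqrt2(I-\zeta K_{11})^{-1}K_{12}Z$, and the second then gives $U\equiv\Phi(p)Z$. Therefore
$$(pI-A-B\Phi(p)C)J=J(pI-S)+B(U-\Phi(p)Z)\equiv0 .$$
Complete $J$ to an invertible square matrix and take determinants. We find that $\det(pI-S)$ divides $\det(pI-A-B\Phi(p)C)$ in the half-plane. The eigenvalues of $S$ with positive real part are the required zeros. ∎

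**Theorem 3.1** (Comparison with a stationary feedback)**.** *Let the line $\operatorname{Re}p=\rho$ avoid the spectrum of the generator $A$, and let $0<\Lambda_0<\Lambda$. Then there exist a matrix function $F_*$, holomorphic and with $\|F_*(p)\|\le\Lambda$ for $\operatorname{Re}p>\rho$, and roots $p_1,\dots,p_l$ in this half-plane of*
$$\det\big(pI-\widetilde A(p)-\widetilde BF_*(p)C(p)\big)=0\tag{3.5}$$
*with the following property. Every cocycle generated by (2.1), (2.2) with $\|F(t)\|\le\Lambda_0$ satisfies*
$$\lambda_1(\Xi_m)\le m\rho+\sum_{j=1}^l(\operatorname{Re}p_j-\rho)\qquad\text{for all }m\ge1 .\tag{3.6}$$

*Proof.* Choose $\Lambda_1$ and $\varepsilon>0$ with $\Lambda^{-1}+\varepsilon<\Lambda_1^{-1}<\Lambda_0^{-1}-\varepsilon$. The functions $t^je^{-t}$ span a dense subspace of $L_1(0,\infty)$. So there are matrices $A',B',C'$ such that $A'$ has the single eigenvalue $\rho-1$ and the kernel $\kappa'=\kappa_s-C'e^{A't}B'$ satisfies
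$$\int_0^\infty e^{-\rho t}\|\kappa'(t)\|\,dt\le\varepsilon .$$

Given a solution, let $\dot v'=A'v'+B'w$ with $v'(0)=0$, and put $v=(\xi_u,v')$. Let $\widehat A=A_u\oplus A'$, $\widehat Bw=(B_uw,B'w)$ and $\widehat Cv=C_u\xi_u+C'v'$. By Lemma 2.1,
$$\dot v=\widehat Av+\widehat Bw,\qquad z=\widehat Cv+\kappa'*w+z^0 .$$
The feedback satisfies
$$\|w\|_t\le\Lambda_0\|z\|_t ,\tag{3.7}$$
and hence $(\Lambda_0^{-1}-\varepsilon)\|w\|_t\le\|\widehat Cv\|_t+c|\xi(0)|$. Since $\Lambda_1(\Lambda_0^{-1}-\varepsilon)>1$, the form
$$D(t)=\Lambda_1^2\|\widehat Cv\|_t^2-\|w\|_t^2+c_1|\xi(0)|^2$$
satisfies (V2) when $c_1$ is large. Condition (V1) is clear.

Take any inner product in the space of $v$, and let $R=R(\widehat A-\rho I,\widehat B,\Lambda_1\widehat C)$. Since $2\operatorname{Re}\langle\widehat Bw,v\rangle-|w|^2\le|\widehat B^*v|^2$, we get
$$\frac d{dt}\big(e^{-2\rho t}|v|^2+D\big)\le e^{-2\rho t}\langle Rv,v\rangle .$$
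So (V3) holds with $Q=R_+$. Applying Lemma 2.2 and minimizing over the inner product, we obtain
$$\lambda_1(\Xi_m)\le m\rho+\mu(\widehat A-\rho I,\widehat B,\Lambda_1\widehat C).\tag{3.8}$$

Let $\Phi$ be given by Lemma 3.1 for this triple, and put $F_1(p)=\Lambda_1\Phi(p-\rho)$. Let $\widehat W(p)=\widehat C(pI-\widehat A)^{-1}\widehat B$. The last term of (3.8) equals $\sum_j(\operatorname{Re}p_j-\rho)$ for some zeros $p_j$, lying in $\operatorname{Re}p>\rho$, of
$$\det(pI-\widehat A)\det(I-\widehat WF_1).\tag{3.9}$$

In this half-plane, $W'=W-\widehat W$ is holomorphic and $\|W'\|\le\varepsilon$. Put $F_*=F_1(I+W'F_1)^{-1}$. Then $\|F_*\|\le(\Lambda_1^{-1}-\varepsilon)^{-1}\le\Lambda$ and
$$I-WF_*=(I-\widehat WF_1)(I+W'F_1)^{-1}.$$
The left-hand side of (3.5) equals $\det(pI-\widetilde A(p))\det(I-WF_*)$. In $\operatorname{Re}p>\rho$ it therefore differs from (3.9) by a holomorphic factor without zeros. ∎

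**Remark 3.1.** The proof uses the feedback only through the integral constraint (3.7). The function $F_*$ defines a causal stationary operator obeying the same constraint with $\Lambda$ in place of $\Lambda_0$. For $m=l$, the right-hand side of (3.6) is $\sum_j\operatorname{Re}p_j$, the growth exponent of an $l$-volume in this stationary system. In this sense (3.6) is the best consequence of the integral constraint. The bound is also effective, since every choice of $T$ in (3.1) gives an upper bound in (3.8).

## 4. Split frequency inequalities

We now give a condition under which a prescribed stationary equation is itself extremal. Let $w$ and $z$ take values in the same space, and assume that
$$\|I+F(t)\|\le1,\qquad\text{that is,}\qquad |w|^2+2\operatorname{Re}\langle w,z\rangle\le0 .\tag{4.1}$$
The stationary equation $F=0$ thus lies on the boundary of the admissible ball. We impose the following conditions.

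**(FU)** The triple $(A_u,B_u,C_u)$ is controllable and observable, and $\operatorname{Re}W_u(\rho+i\omega)\le0$ for all $\omega\in\mathbb R$.

**(FS)** For some $\delta>0$, we have $I+2\operatorname{Re}W_s(\rho+i\omega)\ge\delta I$ for all $\omega\in\mathbb R$.

**Theorem 4.1.** *Assume (FU) and (FS), and let $p_1,\dots,p_N$ be the eigenvalues of $A_u$. Then there is a constant $M$ such that, for all $F$ satisfying (4.1), all $m\ge1$ and all $t\ge0$,*
$$\|\Xi^t_m\|\le M^m\exp\Big[t\Big(\sum_{j=1}^N\operatorname{Re}p_j+(m-N)\rho\Big)\Big].$$

*Proof.* We use the positive real lemma [2]. It states that if a triple $(\mathsf A,\mathsf B,\mathsf C)$ is controllable and observable, $\mathsf A$ is Hurwitz, and $\operatorname{Re}\mathsf C(i\omega I-\mathsf A)^{-1}\mathsf B\ge0$ for all $\omega$, then there is $P>0$ with $P\mathsf A+\mathsf A^*P\le0$ and $P\mathsf B=\mathsf C^*$.

By (FU), it applies to $(\rho I-A_u,B_u,C_u)$, whose transfer function is $-W_u(\rho-p)$. In the inner product on $\mathbb H_u$ defined by $P$, we thus have
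$$B_u=C_u^*,\qquad Q:=A_u+A_u^*-2\rho I\ge0 .$$

Take $v=\xi_u$ and
$$D(t)=\int_0^te^{-2\rho s}\big(|w|^2+2\operatorname{Re}\langle w,z-C_u\xi_u\rangle\big)\,ds+c_1|\xi(0)|^2 .$$
Use (2.3), and apply the Plancherel theorem and (FS) to $w$ cut off after time $t$. This shows that the integral is at least $\delta\|w\|_t^2-2c\|w\|_t|\xi(0)|$. So (V2) holds for large $c_1$, and (V1) is clear. Finally,
$$\frac d{dt}\big(e^{-2\rho t}|v|^2+D\big)=e^{-2\rho t}\big(\langle Qv,v\rangle+|w|^2+2\operatorname{Re}\langle w,z\rangle\big),$$
and (V3) follows from (4.1). Since $\frac12\operatorname{tr}Q=\sum_j(\operatorname{Re}p_j-\rho)$, Lemma 2.2 gives the result. ∎

## 5. Sharp comparison for systems with a single delay

Fix $a\in\mathbb R$ and $b,\tau>0$. Consider in $\mathbb C^n$ the equation
$$\dot x(t)=A_0(t)x(t)+A_\tau(t)x(t-\tau)\tag{5.1}$$
with continuous coefficients satisfying

**(AB)** $\ \operatorname{Re}A_0(t)\le aI$ and $\|A_\tau(t)\|\le b$ for all $t\ge0$.

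For $k\ge1$, let $s_k$ be the sum of the real parts of the $k$ leading roots of
$$p=a+(-1)^{k-1}be^{-p\tau}.\tag{5.2}$$
For $k=1$ the leading root is the unique real one, and we put $\rho_1=s_1$. For $k\ge2$, let $\rho_k$ be the real part of the root of the equation with the opposite sign that satisfies
$$p=a+(-1)^{k}be^{-p\tau},\qquad (k-1)\pi<\tau\operatorname{Im}p<k\pi .\tag{5.3}$$
We will see that this root exists and is unique.

The substitution $x(t)=e^{at}\tilde x(t/\tau)$ replaces $(a,b,\tau)$ by $(0,\beta,1)$, where $\beta=b\tau e^{-a\tau}$. It replaces each root $p$ by $\tau(p-a)$. We work with these normalized parameters in the proofs of this section.

### 5.1. Location of the characteristic roots

Fix $k\ge2$ and put $\epsilon=(-1)^{k-1}$, so that (5.2) becomes $pe^p=\epsilon\beta$. Consider the curve
$$\Gamma=\{q:\ \operatorname{Im}q>0,\ \operatorname{Im}q+\arg q=k\pi\}=\{(k\pi-\varphi)(\cot\varphi+i):\ 0<\varphi<\pi\}.$$
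It lies in the strip $(k-1)\pi<\operatorname{Im}q<k\pi$. Along $\Gamma$, the function $q+\operatorname{Log}q$ has constant imaginary part and nonzero derivative, and its real part runs over $\mathbb R$. We can therefore parametrize $\Gamma$ by
$$q(t)+\operatorname{Log}q(t)=\ln\beta+t+i\pi k,\qquad t\in\mathbb R .\tag{5.4}$$
Then
$$q(t)e^{q(t)}=-\epsilon\beta e^t,\qquad q'=1-\frac1{1+q}.\tag{5.5}$$
In particular, $\operatorname{Re}q(t)$ increases from $-\infty$ to $+\infty$. A root satisfying (5.3) must lie on $\Gamma$, so it is exactly $q(0)$. We write $q(0)=\rho_k+iy_0$. Let $\mathcal D$ be the region between $\Gamma$ and its complex conjugate.

**Lemma 5.1.** *The equation $pe^p=\epsilon\beta$ has exactly $k$ roots in $\mathcal D$. They satisfy $\operatorname{Re}p>\rho_k$, and all other roots satisfy $\operatorname{Re}p<\rho_k$. Moreover, in the original variables,*
$$s_{k+1}=s_{k-1}+2\rho_k,\qquad 0<\rho_k-\rho_{k+1}\le\frac1{(k-1)\tau}\qquad(k\ge2).\tag{5.6}$$

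*Proof.* By (5.5), the function $pe^p-\epsilon\beta$ has constant argument on $\partial\mathcal D$. On a vertical section of $\mathcal D$ far to the left, it is close to $-\epsilon\beta$. On a section far to the right it equals $pe^p(1+o(1))$, and its argument increases by $2k\pi$. So there are $k$ roots in $\mathcal D$.

A root with $\operatorname{Im}p>0$ has $\operatorname{Im}p+\arg p\equiv(k-1)\pi$ modulo $2\pi$. Hence no root has $(k-1)\pi\le|\operatorname{Im}p|\le k\pi$, and the roots in $\mathcal D$ are those with $|\operatorname{Im}p|<y_0$.

The modulus $|pe^p|$ increases with $|\operatorname{Im}p|$, and it increases with $\operatorname{Re}p$ on the line $\operatorname{Im}p=y_0>\pi$. It equals $\beta$ at $q(0)$ and at every root. So $|\operatorname{Im}p|<y_0$ forces $\operatorname{Re}p>\rho_k$, and $|\operatorname{Im}p|>y_0$ forces $\operatorname{Re}p<\rho_k$.

Apply this description with $k\pm1$ in place of $k$. It shows that $q(0)$ and its conjugate are among the $k+1$ leading roots of $pe^p=-\epsilon\beta$, but not among the $k-1$ leading ones. For $k=2$ the latter holds because the leading root is real. This gives the identity in (5.6).

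Finally, (5.4) defines $q(0)$ for all real $k\ge2$, and
$$\frac{d}{dk}\operatorname{Re}q(0)=-\frac{\pi y_0}{|1+q(0)|^2}\in\Big[-\frac1{k-1},0\Big).$$
This gives the inequalities in (5.6). ∎

### 5.2. Verification of the frequency inequalities

When $A_0=0$, the normalized equation (5.1) takes the form (2.1), (2.2) with
$$\dot x(t)=\epsilon\beta\,\big(x(t-1)+w(t)\big),\qquad z(t)=x(t-1),\qquad F(t)=(\epsilon\beta)^{-1}A_\tau(t)-I .\tag{5.7}$$
The bound $\|A_\tau\|\le\beta$ is exactly (4.1).

**Proposition 5.1.** *For all $k\ge2$ and $\beta>0$, the system (5.7) satisfies (FU) and (FS) with $\rho=\rho_k$.*

*Proof.* The transfer function is the identity matrix multiplied by the scalar function
$$W(p)=\frac{\epsilon\beta}{pe^p-\epsilon\beta}.$$
By Lemmas 2.1 and 5.1, $W_u$ is the sum of the principal parts of $W$ at its poles in $\mathcal D$. The matrix function $W_uI$ has McMillan degree $nk=\dim\mathbb H_u$. So $(A_u,B_u,C_u)$ is controllable and observable.

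Let $p_0=\rho_k+i\omega$. For $t\neq0$, let $\theta(t)\in(0,\pi)$ be the angle at which the vertical segment from $\overline{q(t)}$ to $q(t)$ is seen from $p_0$. Put
$$\mathcal I(\omega)=\frac1{2\pi}\int_0^\infty\big(\theta(t)-\theta(-t)\big)\frac{e^t\,dt}{(1+e^t)^2}.$$
This function is continuous by dominated convergence. It is strictly positive, because Lemma A.1 gives $\theta(t)>\theta(-t)$ for $t>0$.

Suppose that $|\omega|\ne y_0$. Put $\chi=1$ if $|\omega|<y_0$, which means that $p_0\in\mathcal D$, and put $\chi=0$ otherwise. By the residue theorem,
$$\chi W(p_0)-W_u(p_0)=\frac1{2\pi i}\int_{\partial\mathcal D}\frac{W(p)\,dp}{p-p_0}.$$
Here the integral is a limit over truncations of $\mathcal D$ by vertical sections. These sections contribute nothing in the limit, since their lengths and the values of $W$ on them stay bounded.

By (5.5), $W=-1/(1+e^t)$ at both $q(t)$ and $\overline{q(t)}$. Taking real parts gives
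$$\operatorname{Re}\big(\chi W(p_0)-W_u(p_0)\big)=\frac1{2\pi}\int_{-\infty}^{\infty}\frac{d\Theta(t)}{1+e^t},\qquad\Theta(t)=\arg\frac{q(t)-p_0}{\overline{q(t)}-p_0}.$$
The segment lies to the right of $p_0$ for $t>0$ and to the left for $t<0$. So a continuous branch of the argument is $\Theta=\theta$ for $t>0$ and $\Theta=2\pi\chi-\theta$ for $t<0$. Also $\theta(\pm\infty)=0$. Integration by parts shows that the right-hand side equals $\mathcal I(\omega)-\chi/2$. Thus
$$\begin{aligned}-\operatorname{Re}W_u(p_0)&=\mathcal I(\omega)&&\text{for }|\omega|>y_0,\\ \tfrac12+\operatorname{Re}W_s(p_0)&=\mathcal I(\omega)&&\text{for }|\omega|<y_0 .\end{aligned}\tag{5.8}$$

The second left-hand side minus the first equals
$$\frac12+\operatorname{Re}W(p_0)=\frac{|p_0e^{p_0}|^2-\beta^2}{2|p_0e^{p_0}-\epsilon\beta|^2},$$
which has the sign of $|\omega|-y_0$. So in each range of $\omega$, formula (5.8) computes the smaller of the two quantities. Hence both are at least $\mathcal I(\omega)>0$, and by continuity this also holds at $|\omega|=y_0$. Since $W_s(p_0)\to0$ as $|\omega|\to\infty$, we obtain (FU) and (FS). ∎

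### 5.3. The extremal equation

**Theorem 5.1** (Sharp comparison)**.** *For every $k\ge1$ there is a constant $M=M(n,k,a,b,\tau)$ such that every equation (5.1) satisfying (AB) obeys*
$$\|\Xi^t_m\|\le M^m\exp\big[t\,\big(ns_k+(m-nk)\rho_k\big)\big]\qquad\text{for all }m\ge1,\ t\ge0 .\tag{5.9}$$
*In particular, every cocycle generated by such equations satisfies*
$$\lambda_1(\Xi_{nk})\le ns_k ,$$
*with equality for $A_0=aI$ and $A_\tau=(-1)^{k-1}bI$. Thus $\Xi_{nk}$ is uniformly exponentially stable throughout the class (AB) if and only if $s_k<0$.*

*Proof.* For $k=1$, we have $\frac d{dt}|x|\le a|x|+b|x(t-\tau)|$. Comparison with a multiple of $e^{s_1t}$ on successive delay intervals gives $\|\Xi^t\|\le Me^{s_1t}$, which implies (5.9). From now on let $k\ge2$, and normalize so that $a=0$ and $\tau=1$.

*Step 1: $A_0=0$.* Here (5.9) follows from Theorem 4.1, Lemma 5.1 and Proposition 5.1.

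*Step 2: $A_0(t)$ is skew-Hermitian.* Let $\dot U=A_0(t)U$ for $t>0$, with $U(t)=I$ for $t\le0$. The matrices $U(t)$ are unitary, and $y=U^*x$ solves
$$\dot y(t)=U(t)^*A_\tau(t)U(t-1)\,y(t-1).$$
The new coefficient has norm at most $\beta$, and the map $(x(t),x_t)\mapsto(y(t),y_t)$ is unitary in $\mathbb H$. So Step 1 gives (5.9) with the same $M$.

*Step 3: the general case.* Write $A_0(t)=K(t)-N(t)$, where $K^*=-K$ and $N\ge0$. For $\zeta\in\mathbb C$, let $\Xi^t(\zeta)$ be the solution operator of (5.1) with $A_0$ replaced by $K-\zeta N$. For fixed $t$ it is an entire function of $\zeta$.

For $\operatorname{Re}\zeta\ge0$, the evolution matrices of $\dot x=(K-\zeta N)x$ are contractions. Solving (5.1) on successive delay intervals shows that $\Xi^t(\zeta)$, and hence $\Xi^t_m(\zeta)$, is bounded in this half-plane. On the imaginary axis, $K-\zeta N$ is skew-Hermitian, so (5.9) holds there by Step 2. The maximum principle for bounded holomorphic functions in a half-plane gives (5.9) at $\zeta=1$.

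Finally, the stationary equation in the statement consists of $n$ copies of a scalar equation with characteristic equation (5.2). On its leading spectral subspace of dimension $nk$, volumes grow with exponent $ns_k$. ∎

**Remark 5.1.** For $m\le n$ the maximum of $\lambda_1(\Xi_m)$ is $ms_1$. Now let $m=nk+l$ with $k\ge1$ and $0<l<n$. A diagonal matrix $A_\tau$ with entries $\pm b$ shows that the maximum is at least $(n-l)s_k+ls_{k+1}$.

Average the exponents in (5.9) for $k$ and $k+1$ with weights $1-l/n$ and $l/n$. The result exceeds this lower bound by $l(n-l)(\rho_k-\rho_{k+1})/n$. For $k\ge2$ this error is at most $n/(4(k-1)\tau)$, by (5.6). We do not know whether the lower bound is the exact maximum.

## 6. Dimension estimates and applications

Let $\mathcal A$ be a compact invariant set of
$$\dot x(t)=f(x(t),x(t-\tau)),\qquad f\in C^1(\mathbb R^{2n};\mathbb R^n).\tag{6.1}$$
The linearization over $\mathcal A$ has the form (5.1), with $A_0=\partial_1f$ and $A_\tau=\partial_2f$.

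Let $\ell(d)$ be the piecewise linear function with $\ell(0)=0$ and $\ell(m)=\lambda_1(\Xi_m)$. We use the Kaplan–Yorke form of the Lyapunov dimension,
$$\dim_L\mathcal A=\sup\{d:\ \ell(d)\ge0\}.$$
This number is the standard upper bound for the fractal dimension [4, 12], and $\max\ell$ is the standard upper bound for the topological entropy [26]. Let $\ell^\pm$ and $d^\pm$ denote the function $\ell$ and the dimension for the scalar equations $\dot x=ax\pm bx(t-\tau)$.

### 6.1. Dimension and entropy

**Theorem 6.1.** *If (AB) holds along $\mathcal A$, then*
$$\dim_L\mathcal A\le nd_*,\qquad d_*=\inf\Big\{k+\frac{s_k}{|\rho_k|}:\ \rho_k<0\Big\}.$$
*Now fix $-b<a<0$, and put $g(\omega)=\ln\big(b/\sqrt{a^2+\omega^2}\big)$. Let $\omega_*>0$ solve $\int_0^{\omega_*}g=0$. Then, as $\tau\to\infty$,*
$$0\le d_*-d^\pm=O(\tau^{-1}),\qquad d^\pm=\frac{\omega_*\tau}\pi+O(1),$$
$$\max\ell\le\frac n\pi\Big(\sqrt{b^2-a^2}-|a|\arccos\frac{|a|}b\Big)+O(n\tau^{-1}).$$

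*Proof.* By Theorem 5.1 and the inequality $s_k\ge k\rho_k$, we have
$$\ell(d)\le ns_k+(d-nk)\rho_k\qquad\text{for all }d\ge0 .\tag{6.2}$$
This gives the first assertion, and also $d^\pm\le d_*$.

Let $2\le k\le K\tau$ with $K$ fixed. The root in (5.3) has imaginary part $\omega_k=\pi k/\tau+O(\tau^{-1})$, and $v=\tau\rho_k$ solves
$$v+\ln|v/\tau-a+i\omega_k|=\ln b .$$
Since $\tau\omega_k>\pi$, the derivative of the left-hand side in $v$ is at least $1-1/\pi$. At $v=g(\pi k/\tau)$ the equation holds up to $O(\tau^{-1})$.

Next, $0<\tau s_1\le\ln(b/|a|)$ and $2\rho_2\le s_2\le2s_1$, so $s_1$ and $s_2$ are $O(\tau^{-1})$. The identity in (5.6) turns $s_k$ into a Riemann sum. We obtain, uniformly in $k$,
$$\tau\rho_k=g(\pi k/\tau)+O(\tau^{-1}),\qquad s_k=\frac1\pi\int_0^{\pi k/\tau}g(\omega)\,d\omega+O(\tau^{-1}).\tag{6.3}$$

The function $\ell^\pm$ is concave. For $k$ with $(-1)^{k-1}=\pm1$, it equals $s_k$ at $k$ and has slope $\rho_{k+1}$ on $[k,k+2]$. Since $g(\omega_*)<0$, formula (6.3) gives the asymptotics of $d^\pm$.

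Take such a $k$ with $k\le d^\pm<k+2$. Then $\tau\rho_{k+1}\to g(\omega_*)$ and $d^\pm=k+s_k/|\rho_{k+1}|$. Inequality (6.2), applied to the scalar equation of the other sign, gives $s_{k+1}\le s_k+\rho_k$. Therefore, by (5.6),
$$d_*\le k+1+\frac{s_{k+1}}{|\rho_{k+1}|}\le d^\pm+\frac{\rho_k-\rho_{k+1}}{|\rho_{k+1}|}=d^\pm+O(\tau^{-1}).$$

Finally, take the first $k$ with $\rho_k\le0$. By (6.3), we have $\pi k/\tau=\sqrt{b^2-a^2}+O(\tau^{-1})$ and $k\rho_k=O(\tau^{-1})$. By (6.2), $\max\ell\le n(s_k-k\rho_k)$. Evaluating the integral in (6.3) gives the last assertion. ∎

Thus, although the dimension grows linearly in $\tau$, the estimate $nd_*$ is optimal in the class (AB) up to an additive error that tends to zero.

### 6.2. Exact Lyapunov dimension of the Nicholson attractor

Consider the equation
$$\dot x(t)=-\gamma x(t)+b\,x(t-\tau)e^{-x(t-\tau)},\qquad b>\gamma>0,$$
and let $\mathcal A$ be its global attractor in the cone of nonnegative functions. Condition (AB) holds with $a=-\gamma$. The next theorem confirms Eden's conjecture for this attractor at all large delays.

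**Theorem 6.2.** *For every $\tau>0$ and every odd $m$, we have $\lambda_1(\Xi_m)=s_m$. For all sufficiently large $\tau$, the Lyapunov dimension of $\mathcal A$ is attained at the zero equilibrium, and*
$$\dim_L\mathcal A=k+\frac{s_k}{|\rho_{k+1}|},$$
*where $k$ is the odd number with $s_k\ge0>s_{k+2}$.*

*Proof.* The linearization at zero is $\dot x=ax+bx(t-\tau)$. So $\ell\ge\ell^+$, and the first assertion follows from Theorem 5.1.

Put $h(x)=(b/\gamma)xe^{-x}$. On $\mathcal A$ we have $0\le x\le K:=\max h$. Choose $\alpha\in(0,K)$, independent of $\tau$, such that $\min_{[\eta,K]}h>\eta$ for all $\eta\in(0,\alpha]$. For these $\eta$, the inequality $x\ge\eta$ persists once it holds on a delay interval.

A solution starting at a nonzero point of $\mathcal A$ is eventually positive, so $L=\liminf_{t\to\infty}x(t)$ is positive. The variation of constants formula gives $L\ge\min_{[L,K]}h$, and hence $L>\alpha$. So every nonzero point eventually enters the compact positively invariant set $\mathcal A_1=\{\phi\in\mathcal A:\phi\ge\alpha\}$. On this set $|A_\tau|\le b'$ for some $b'\in(\gamma,b)$ independent of $\tau$.

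By Poincaré recurrence, every ergodic measure of the time-$\tau$ map is carried by $\{0\}$ or by $\mathcal A_1$. For a subadditive sequence of upper semicontinuous functions over a continuous map of a compact metric space, the uniform growth rate is the supremum of the growth rates over ergodic measures [23, Appendix A]. Hence
$$\ell(m)=\max\{\ell^+(m),\ell_1(m)\}\qquad\text{for integer }m,$$
where $\ell_1(m)$ is the exponent over $\mathcal A_1$.

The frequency $\omega_*'$ corresponding to $b'$ is smaller than $\omega_*$. Apply (6.2) and (6.3) with $b'$ and with $k$ nearest to $\omega_*'\tau/\pi$. For large $\tau$ they give $\ell_1(m)\le-c<0$ for all $m\ge d^+-1$, with $c$ independent of $\tau$.

On the other hand, $\ell^+(m)=O(\tau^{-1})$ for $m=\lfloor d^+\rfloor$ and $m=\lfloor d^+\rfloor+1$. So $\ell=\ell^+$ between these two integers, and $\ell<0$ beyond them. Thus $\dim_L\mathcal A=d^+$. ∎

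### 6.3. Global stability of scalar equations

**Theorem 6.3.** *Let $n=1$ and $|a|<b$, and put*
$$\tau_H(a,b)=\frac{\arccos(a/b)}{\sqrt{b^2-a^2}}.$$
*Suppose that (6.1) is dissipative, and that $\partial_1f\le a$ and $|\partial_2f|\le b$ along its global attractor. If $\tau<\tau_H(a,b)$, then every solution converges to an equilibrium. For each $\tau\ge\tau_H(a,b)$, some equation with these properties has a nonconstant periodic solution.*

*Proof.* For $\tau<\tau_H$, all roots of $p=a-be^{-p\tau}$ have negative real parts [18]. So $\lambda_1(\Xi_2)\le s_2<0$ by Theorem 5.1. For a dissipative autonomous delay equation, uniform exponential stability of $\Xi_2$ over the global attractor implies that every trajectory converges to an equilibrium. This is [5, Theorem 7.1], which is based on [6].

Now let $\tau\ge\tau_H(a,b)$. Since $\tau_H(a',b)\to\infty$ as $a'\downarrow-b$, there is $a'\in(-b,a]$ with $\tau_H(a',b)=\tau$. Take $f(x,y)=a'x-by-\sigma(x)$, where $\sigma$ is smooth and nondecreasing, vanishes near zero, and has slope $3b$ for large $|x|$. This equation is dissipative. Small multiples of $\cos(t\sqrt{b^2-a'^2})$ solve it. ∎

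**Remark 6.1.** Consider the Mackey–Glass equation with the classical parameters,
$$\dot x(t)=-0.1\,x(t)+\frac{0.2\,x(t-\tau)}{1+|x(t-\tau)|^{10}}.$$
Here (AB) holds with $a=-0.1$ and $b=0.405$. Theorem 6.3 gives global stability for $\tau<4.638\ldots$. This proves the range $\tau\le4.63$ indicated numerically in [5], and it identifies the exact limit of what these derivative bounds can give.

At the positive equilibrium the delayed coefficient is $-0.4$. Applying Theorem 6.1 with $b=0.4$ and with $b=0.405$, we find that the global attractor satisfies
$$0.293\,\tau\le\dim_L\mathcal A\le0.299\,\tau$$
for all large $\tau$. The upper bound from the weighted metrics of [4] has a coefficient close to $1$.

## Appendix A. Comparison of angles along the curve $\Gamma$

**Lemma A.1.** *In the notation of Proposition 5.1, $\theta(t)>\theta(-t)$ for all $t>0$ and all $\omega\in\mathbb R$.*

*Proof.* Write $1+q(t)=r(t)+iy(t)$ and $u=1/(1+q)$. A subscript $0$ denotes the value at $t=0$. By (5.5),
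$$r'=1-\frac r{r^2+y^2}>0,\qquad y'=\frac y{r^2+y^2}=y|u|^2>0 .\tag{A.1}$$
Since $(k-1)\pi<y<k\pi$ and $k\ge2$, we have
$$y>\pi,\qquad y<2y_0,\qquad|\operatorname{Re}u|\le\frac1{2\pi}.$$

Put $d=r-r_0$. The vectors from $p_0$ to the ends of the segment are $(d,\pm y-\omega)$. Hence
$$2\cot\theta(t)=\frac{\omega^2}{|d|\,y}+\frac{|d|}y-\frac y{|d|}.$$
So it suffices to prove that, for $t>0$,
$$\frac{d(t)}{y(t)}<\frac{|d(-t)|}{y(-t)}\qquad\text{and}\qquad d(t)y(t)\ge|d(-t)|\,y(-t).\tag{A.2}$$

*The first inequality.* We have $q'=1-u$ and $q''=u^2(1-u)$. Therefore
$$r'\,\frac{y'}y-r''=\operatorname{Re}\big[(|u|^2-u^2)(1-u)\big]=2(\operatorname{Im}u)^2(1-2\operatorname{Re}u)>0 .$$
So $r'/y$ is decreasing. Since $y$ is increasing, we get
$$\frac{d(t)}{y(t)}<\int_0^t\frac{r'}y\,ds<\int_{-t}^0\frac{r'}y\,ds<\frac{|d(-t)|}{y(-t)}.$$

*The second inequality.* Put $f=yd$. By (A.1), $f'=y-r_0y'$. With $P(r,y)=y/(r^2+y^2)$, this gives
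$$f'(t)-f'(0)=(y-y_0)-r_0\big(P(r,y)-P(r_0,y_0)\big).\tag{A.3}$$
We claim that (A.3) is zero or has the sign of $t$. The claim yields $f(t)\ge f'(0)t$ for all real $t$. Then $f(t)+f(-t)\ge0$, which is the second inequality in (A.2).

Both $y-y_0$ and $r-r_0$ have the sign of $t$. We consider two cases.

Suppose first that $r_0(r+r_0)\ge0$. Then the term
$$-r_0\big(P(r,y)-P(r_0,y)\big)=\frac{r_0(r+r_0)(r-r_0)\,y}{(r^2+y^2)(r_0^2+y^2)}$$
is zero or has the sign of $t$. For $\eta>\pi$ we have $|r_0\,\partial_\eta P(r_0,\eta)|\le|r_0|/(r_0^2+\eta^2)<1$. So the remaining term $r_0(P(r_0,y)-P(r_0,y_0))$ has modulus at most $|y-y_0|$. This proves the claim in the first case.

Suppose now that $r_0(r+r_0)<0$. Then $r$ and $r_0$ have opposite signs and $|r|>|r_0|$. So $-r_0P(r,y)$ has the sign of $t$, and it suffices to show that $|r_0|P(r_0,y_0)\le|y-y_0|$.

Let $\psi=\arg(1+q)$. Then $\psi'=\operatorname{Im}(u-u^2)=-y'(1-2\operatorname{Re}u)$, and hence $|\psi-\psi_0|\le\frac32|y-y_0|$. The value $\pi/2$ lies between $\psi_0$ and $\psi$. Also $|\cos\psi|\ge\frac12|\cos\psi_0|$, because $|r|>|r_0|$ and $y<2y_0$. Therefore
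$$\tfrac32|y-y_0|\ge|\psi-\psi_0|\ge|\cos\psi|+|\cos\psi_0|\ge\tfrac32|\cos\psi_0| .$$
Since $|r_0|P(r_0,y_0)=|\cos\psi_0|\sin\psi_0\le|\cos\psi_0|$, the claim follows. ∎
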